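\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\gth}{\gamma_{\mathrm{th}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Phase-Locked Squeezed Phonon Lasing from a Single Floquet-Controlled Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a Floquet scheme in which one two-level spin, driven and relaxed four times per mechanical period, serves as the gain medium, the squeezed reservoir, and the phase lock of a phonon laser. It needs no ancilla and no reference signal at the mechanical frequency. Keeping the spin-mechanical coupling to all orders, we show that the laser master equation separates exactly into a classical Markov process for each quadrature. In the large-amplitude limit we then prove a sharp threshold, $g^{(2)}(0)\to1$, a coherence time exponential in the phonon number, and a closed formula for the steady-state quadrature variance. This variance equals that of ideal Bogoliubov cooling without gain, so brightness costs no squeezing. We also prove that no control by spins can reduce the variance below a bound that scales as the $2/3$ power of the thermal decoherence rate over the coupling. A local estimate shows that the laser follows the same power law. For the hexagonal boron nitride membrane of a recent four-spin proposal, reported to tolerate about one thermal phonon, we estimate close to $10$~dB of squeezing at low temperature and sub-vacuum noise up to about $30$ thermal phonons.
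\end{abstract}

\maketitle

\section{Introduction}

Phonon lasers have been realized with trapped ions~\cite{Vahala,Behrle} and proposed for solid-state defects~\cite{Kepesidis}. A squeezed laser adds reduced quadrature noise to their threshold and coherence. The established recipe is to make both gain and loss act on a Bogoliubov mode $\hat B=\hat b\cosh r+\hat b^\dagger\sinh r$. It has been developed for two superconducting qubits~\cite{Navarrete}, a cavity in a squeezed vacuum~\cite{SanchezMunoz}, two ions~\cite{Lee,Baur}, two transitions of one ion~\cite{Baur}, and two atomic ensembles~\cite{Grande}. In each case gain and squeezed cooling are separate channels. Moreover, a phase-diffused state of $\hat B$ has a smallest variance of $e^{-2r}(2\av{\hat B^\dagger\hat B}+1)$ in vacuum units, so sub-vacuum noise at large amplitude is recovered by injecting a resonant seed~\cite{Lee,Grande}. Molinares \textit{et al.}~\cite{Molinares} brought the recipe to color centers in a hexagonal boron nitride (hBN) membrane~\cite{Abdi}. They use two driven spin pairs and lock the phase by modulating the spins at the mechanical frequency. Their numerical solution of a model linear in the coupling shows squeezing up to a thermal occupation $\bar n_m\sim1$.

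Related tools come from reservoir engineering. A single damped qubit can cool a Bogoliubov mode, although without lasing~\cite{Cirac,Rabl}. Interfering nonlinear gain and loss terms stabilize squeezed cat manifolds outside the Lamb-Dicke regime~\cite{Rojkov,Simoni}. Jump operators periodic in a quadrature, activated by pulse trains or gate sequences, stabilize grid states~\cite{Royer,Sellem,Robin} and squeezed cats~\cite{Shitara}; see also Ref.~\cite{Hillmann}. We take the idea of a pulse-activated periodic jump operator from these works.

In this work, we show that one spin can replace the four of Ref.~\cite{Molinares}, and we analyze the resulting laser without numerics. We first show that the recoil of spin relaxation closes the equation of motion of each quadrature. We then obtain the threshold, occupation, coherence, and squeezing of the steady state at any temperature, and find that the gain adds no noise to the squeezed quadrature. Finally, we prove a limit on the squeezing available to any spin-mechanical scheme and compare the laser with it.

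\section{Floquet Engineering of a Single Spin}

\subsection{Pulsed spin-mechanical Hamiltonian}

Consider a spin coupled longitudinally to a mechanical oscillator (MO) and driven resonantly ($\hbar=1$):
\begin{align}
\hat H={}&\omega\hat b^\dagger\hat b+\frac{\Delta}{2}\hat\sigma^z-\lambda\hat\sigma^z(\hat b+\hat b^\dagger)\nonumber\\
&+J\,c(t)\cos[\Delta t-\phi(t)]\,\hat\sigma^x .
\label{H}
\end{align}
The envelope $c(t)$ has unit mean. It consists of identical pulses at $\omega t=\theta_j=(2j+1)\pi/4$, short compared with $1/\omega$ and long compared with $1/\Delta$. With the signs $s_j=\sqrt2\cos\theta_j$ and $s'_j=\sqrt2\sin\theta_j$, the $j$th pulse has phase
\begin{equation}
\phi_j=s_j\alpha-s_js'_j\chi ,
\end{equation}
where $0<\chi<\pi/2$ and $\alpha\in\{0,\pi/2\}$. The spin relaxes to $|{\downarrow}\rangle$ at the rate $\Gamma c(t)$, strobed by the same clock. Continuous relaxation is discussed in Sec.~\ref{sec:sep}. The MO is damped by
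\begin{equation}
\mathcal L_m=\gamma(1+\bar n_m)\mathcal L_{\hat b}+\gamma\bar n_m\mathcal L_{\hat b^\dagger},
\label{bath}
\end{equation}
with $\mathcal L_{\hat O}[\hat\rho]=\hat O\hat\rho\hat O^\dagger-\frac12\{\hat O^\dagger\hat O,\hat\rho\}$. We write $\gth=\gamma(2\bar n_m+1)$. In the rotating frame, $\hat b=\hat X+i\hat P$ with $[\hat X,\hat P]=i/2$, and $\hat X_\theta=\hat X\cos\theta+\hat P\sin\theta$. Squeezing means $\mathcal V\equiv4\av{(\Delta\hat X)^2}<1$.

\subsection{Effective Floquet Hamiltonian to all orders}

For $J,\Gamma,\gth\ll\omega\ll\Delta$, a polaron transformation and an average over one period give (see Appendix~\ref{app:me})
\begin{align}
\hat H_F&=\frac J2\big(\hat A\hat\sigma^++\hat A^\dagger\hat\sigma^-\big),\label{HF}\\
\hat A&=\frac14\sum_{s,s'=\pm1}e^{is\alpha-iss'\chi}\,e^{iq(s\hat X+s'\hat P)},\label{A}
\end{align}
where $q=2\sqrt2\lambda/\omega$. No expansion in $q$ is made. Each spin decay kicks the MO by one of the unitaries $\hat E_{ss'}=e^{-iq(s\hat X+s'\hat P)}$. For weak driving, $J\ll\Gamma$, the spin can be eliminated, which leaves the master equation (ME)
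\begin{align}
\frac{d\hat\rho}{dt}={}&\frac R4\sum_{s,s'}\mathcal L_{\hat E_{ss'}\hat A}[\hat\rho]+\mathcal L_m[\hat\rho],
\label{ME}
\end{align}
with $R=J^2/\Gamma$. The rates that govern the laser are
\begin{equation}
K=\frac{Rq^2}{2}=\frac{4J^2\lambda^2}{\Gamma\omega^2},\qquad \kappa=K\sin2\chi .
\end{equation}
Under $\hat b\to-\hat b$ one has $\hat A\to\pm\hat A$, so Eq.~\eqref{ME} is parity symmetric. The drive defines a squeezing axis but injects no amplitude, and any oscillation must arise spontaneously.

\subsection{Amplification and cooling by the same spin}

The mechanism is visible in the Weyl symbol of $\hat A$,
\begin{align}
A(X,P)={}&\cos\chi\,\cos(qX+\alpha)\cos qP\nonumber\\
&+i\sin\chi\,\sin(qX+\alpha)\sin qP .
\label{symbol}
\end{align}
For $\alpha=\pi/2$ and small amplitudes, $\hat A\simeq-q(\hat X\cos\chi-i\hat P\sin\chi)$. This is proportional to a Bogoliubov creation operator, so Eq.~\eqref{HF} is the gain interaction of Refs.~\cite{Navarrete,Molinares}, with gain rate $\kappa$. As the amplitude grows, the MO reaches a second kind of zero, at $qX=\pm\pi/2$ and $qP=\pm\pi/2$. There, up to a phase,
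\begin{equation}
\sqrt R\,\hat A\simeq\sqrt\kappa\,(\hat B-\beta),\quad
\hat B=\sqrt{\tan\chi}\,\hat X+i\sqrt{\cot\chi}\,\hat P,
\label{cool}
\end{equation}
where $\beta$ is the value of $B$ at the zero. The transition that amplified the vacuum now cools the MO toward a displaced squeezed state with $e^{-2r}=\cot\chi$. This zero is isolated, so it also fixes the phase.

Setting $\alpha=0$ translates the same pattern along $X$. The innermost cooling points then lie at $X=0$, $qP=\pm\pi/2$. The gain at the origin becomes phase sensitive, as in the two-photon correlated-emission laser~\cite{Scully}. Both lasing phases now share the same value of $X$, so the squeezing survives an average over them. To first order in $q\hat X$, this $\hat A$ is a translated version of one of the two grid-state jump operators of Ref.~\cite{Robin}.

Equation~\eqref{symbol} has infinitely many zeros, and the thermal bath connects them. Local expansions therefore cannot determine the steady state, which we analyze globally in the next section.

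\section{Steady State of the Single-Spin Squeezed Phonon Laser}

\subsection{Exact separation of the quadratures}
\label{sec:sep}

\textit{Result 1---} Let $Y$ be either $X$ or $P$. Under the ME~\eqref{ME}, an observable $f(\hat Y)$ evolves into a function of $\hat Y$ alone. Its generator is that of a classical Markov process,
\begin{align}
\mathcal Kf={}&\sum_\pm W^Y_\pm(Y)\,[f(Y\pm q)-f(Y)]\nonumber\\
&-\frac\gamma2Yf'(Y)+\frac{\gth}{8}f''(Y),
\label{gen}
\end{align}
with jump rates
\begin{align}
W^X_\pm&=\frac R8\cos^2(qX+\alpha\pm\chi_X),\\
W^P_\pm&=\frac R8\cos^2(qP\mp\chi_P),
\end{align}
where $\chi_X=\chi+q^2/4$ and $\chi_P=\chi-q^2/4$.

The proof is in Appendix~\ref{app:sep} and holds for every $q$, temperature, and initial state. Decoupled equations for periodic observables are known for grid-state dynamics with several engineered dissipators~\cite{Sellem}. Here one spin suffices, because its recoil cancels the interference terms that couple $X$ to $P$.

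In the variable $u=qY$, and up to $\mathcal O(q^2)$, the drift is
\begin{equation}
v(u)=\mu\frac\kappa4\sin2u-\frac\gamma2u ,
\label{drift}
\end{equation}
where $\mu=-1$ for $X$ at $\alpha=0$, and $\mu=+1$ in all other cases. For $\mu=+1$ the origin becomes unstable at $\kappa=\gamma$. The innermost stable points are then $\pm u_*$, where
\begin{equation}
\frac{\sin2u_*}{2u_*}=\frac\gamma\kappa,\qquad 0<u_*<\frac\pi2 .
\end{equation}

If the spin relaxes continuously, Eq.~\eqref{gen} remains exact for polynomials $f$ of degree at most three (Appendix~\ref{app:sep}). The drift and diffusion are thus unchanged, and so are the instability threshold and the linearized fluctuations at each stable point. The global statements below are proved for strobed relaxation.

\subsection{Threshold, coherence, and squeezing}

The large-amplitude limit of the laser is $q\to0$ at fixed $K$, $\gamma>0$, $\bar n_m$, and $\chi$. Below, $C$ and $c$ denote positive constants independent of $q$ and $t$.

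\textit{Result 2---} In this limit, every steady state of the ME~\eqref{ME} has $\av{\hat b^\dagger\hat b}=\mathcal O(1)$ if $\kappa<\gamma$. If $\kappa>\gamma$, every steady state obeys
\begin{align}
\av{\hat b^\dagger\hat b}&=N_\alpha\frac{u_*^2}{q^2}\,[1+\mathcal O(q)],\label{n}\\
g^{(2)}(0)&=1+\mathcal O(q^2),\label{g2}\\
|1-g^{(1)}(t)|&\le C\big(q+\sqrt{\gamma t}\,e^{-c/q^2}\big),\label{g1}
\end{align}
where $N_0=1$, $N_{\pi/2}=2$, and $g^{(1)}(t)=\av{\hat b^\dagger(t)\hat b(0)}/\av{\hat b^\dagger\hat b}$ in the rotating frame. For $\alpha=0$, the variance of the full steady state is
\begin{equation}
\mathcal V=\frac{\kappa\cot\chi+\gth}{\kappa+\gamma}+\mathcal O(q^2).
\label{V}
\end{equation}
For $\alpha=\pi/2$, the variance about the nearest locking point is
\begin{equation}
4\Big\langle\Big(|\hat X|-\frac{u_*}q\Big)^2\Big\rangle=\frac{K(1+\zeta\cos2\chi)+\gth}{\zeta\kappa+\gamma}+\mathcal O(q),
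\label{V4}
\end{equation}
with $\zeta=-\cos2u_*$.

The proof is in Appendix~\ref{app:ss}. Equation~\eqref{g1} shows that the coherence time grows at least exponentially with the phonon number, whereas the Schawlow-Townes time of a phase-diffusing laser grows linearly. Equation~\eqref{g2} contrasts with the value $3/2$ of a strongly squeezed phase-diffused laser~\cite{SanchezMunoz}.

Equation~\eqref{V} is our central result. It coincides with the variance produced by pure Bogoliubov cooling, $\kappa\mathcal L_{\hat B}+\mathcal L_m$, with no gain medium present~\cite{Kronwald,Grande}. Here it holds above threshold, without a seed and without conditioning on the phase. Lowering $q$ at fixed $K$ makes the laser arbitrarily bright at unchanged squeezing.

\subsection{Resilience to thermal noise}

In terms of the cooperativity $\mathcal C=K/\gamma$, the leading term of Eq.~\eqref{V} is equivalent to
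\begin{equation}
\mathcal C(\mathcal V\sin2\chi-\cos2\chi)=\mathcal C+2\bar n_m+1-\mathcal V .
\end{equation}
The left side is at most $\mathcal C\sqrt{1+\mathcal V^2}$, with equality at $\tan2\chi=-\mathcal V$. The variance at the optimal pulse phase therefore solves
\begin{equation}
\mathcal V+\mathcal C\big(\sqrt{1+\mathcal V^2}-1\big)=2\bar n_m+1 ,
\label{Vopt}
\end{equation}
and it lies below the vacuum level if and only if
\begin{equation}
\bar n_m<\tfrac12(\sqrt2-1)\,\mathcal C .
\label{nmax}
\end{equation}

Table~\ref{tab} evaluates these formulas for the phase-locked example of Ref.~\cite{Molinares}, $\lambda=0.04\omega$ and $\gamma=2\times10^{-5}\omega$. We take $J=0.1\omega$ and $\Gamma=0.02\omega$, so that $\mathcal C=160$ and Eq.~\eqref{nmax} gives $\bar n_m\lesssim33$. For comparison, the vacuum of the locked Bogoliubov mode of Ref.~\cite{Molinares} has $\mathcal V=0.24$ ($6.2$~dB) at its working point, before gain and thermal noise are included. Our entries are estimates, because $q$ is finite and the spin is weakly excited only near $X=0$; see Appendix~\ref{app:par}.

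\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$\bar n_m$ & $\kappa/\gamma$ & $\av{\hat b^\dagger\hat b}$ & $\mathcal V$ & Squeezing\\ \hline
$10^{-3}$ & 17 & 170 & 0.106 & 9.7 dB\\
$1$ & 30 & 180 & 0.188 & 7.3 dB\\
$10$ & 74 & 190 & 0.522 & 2.8 dB\\
\hline\hline
\end{tabular}
\caption{Leading-order values from Eqs.~\eqref{n} and \eqref{Vopt} for $\alpha=0$, $\mathcal C=160$, and $q^2=0.0128$.}
\label{tab}
\end{table}

\section{Limit on Spin-Controlled Squeezing}

\subsection{A bound for arbitrary spin control}

We now ask how much any other protocol could gain. Let the MO, damped by Eq.~\eqref{bath}, interact with a finite-dimensional controller through
\begin{equation}
\hat H=\omega\hat b^\dagger\hat b+\hat H_c(t)-\hat F(t)(\hat b+\hat b^\dagger),\quad\|\hat F\|\le\Lambda .
\label{Hgen}
\end{equation}
The Hermitian operators $\hat H_c$ and $\hat F$, and any additional Lindblad terms, act on the controller and are piecewise continuous in time. This class contains Eq.~\eqref{H} with $\Lambda=\lambda$ and the four-spin device of Ref.~\cite{Molinares} with $\Lambda=\lambda_1+\lambda_1'$. It also contains arbitrary pulse sequences, resets, and feedback from spin measurements stored in a finite memory.

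\textit{Result 3---} For every such protocol and every initial state,
\begin{equation}
\liminf_{t\to\infty}\,\min_\theta\,4\av{(\Delta\hat X_\theta)^2}\ge\mathcal V_*,
\end{equation}
where $\mathcal V_*$ is the positive root of
\begin{equation}
\mathcal V_*+\frac{4\Lambda}{\gamma}\mathcal V_*^{3/2}=2\bar n_m+1 .
\label{bound}
\end{equation}
The quantum Fisher information for a displacement of any quadrature is asymptotically at most $4/\mathcal V_*$.

The proof, in Appendix~\ref{app:bound}, uses no rotating-wave or adiabatic approximation on Eq.~\eqref{Hgen}. For $\gth\ll\Lambda$ one has $\mathcal V_*\simeq(\gth/4\Lambda)^{2/3}$. The same exponent governs the tracking of a diffusing optical phase~\cite{Berry}.

\subsection{Scaling of the single-spin laser}

At fixed $\Gamma$, Eq.~\eqref{Vopt} gives the familiar scaling $\mathcal V\propto\mathcal C^{-1/2}$~\cite{Kronwald}. The laser does better if $\Gamma$ is retuned so that $a=\kappa/\Gamma\ll1$ stays fixed. For $\epsilon=\cot\chi\ll1$, this gives $\kappa\simeq(J\lambda/\omega)\sqrt{8a\epsilon}$ and $\mathcal V\simeq\epsilon+\gth/\kappa$. The minimum over $\epsilon$ occurs at $\mathcal V=3\epsilon$ and equals
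\begin{equation}
\mathcal V\simeq\frac{3}{(2a)^{1/3}}\Big(\frac\omega J\Big)^{2/3}\Big(\frac{\gth}{4\lambda}\Big)^{2/3}.
\label{scaling}
\end{equation}

To follow this law as $\gth/\lambda\to0$, we hold $J/\omega$ fixed and choose $\omega$ so that $a'=q^2\tan\chi$ is fixed. The other expansion parameters of Appendix~\ref{app:par} are then constant too: $J\cos\chi/\Gamma\simeq\sqrt{a/a'}$ and $\Gamma\tan\chi/\omega\simeq(J/\omega)\sqrt{a'/a}$. All of them can be made small. The laser thus follows the exponent of Result~3, with a prefactor well above unity. Unlike Results 1--3, Eq.~\eqref{scaling} is a local estimate for the locked state and is not proved globally.

\section{Conclusions}

We have shown that one periodically pulsed spin provides the gain, the Bogoliubov cooling, and the phase locking of a squeezed phonon laser. Within the effective ME, the quadratures separate exactly. Above threshold, the steady state combines a macroscopic occupation and an exponentially long coherence time with the variance of gain-free squeezed cooling. We have also proved a limit on the squeezing that any set of spins can maintain against a thermal bath.

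Compared with Ref.~\cite{Molinares}, the scheme removes three spins and the modulated exchange interaction. In return it requires short pulses, and it has no phase-diffused regime. Two questions remain open: a global steady-state theorem that includes spin saturation and continuous relaxation, and the best achievable prefactor in the $2/3$ law.

\onecolumngrid
\appendix

\section{EFFECTIVE MASTER EQUATION}
\label{app:me}

The unitary $\hat U=\exp[(\lambda/\omega)\hat\sigma^z(\hat b^\dagger-\hat b)]$ removes the longitudinal coupling from Eq.~\eqref{H} and gives $\hat U^\dagger\hat\sigma^+\hat U=\hat\sigma^+\exp[2(\lambda/\omega)(\hat b-\hat b^\dagger)]$. We pass to the rotating frame, with phase convention $\hat b\to i\hat be^{-i\omega t}$, where
\begin{equation}
\hat\sigma^+\to\hat\sigma^+e^{i\Delta t}\exp[4i(\lambda/\omega)\hat X_{\omega t}] .
\end{equation}
At the $j$th pulse the last factor is $e^{iq(s_j\hat X+s_j'\hat P)}$. Dropping terms at $2\Delta$ and averaging over the four pulses, which is the leading order of the high-frequency expansion~\cite{Bukov}, we obtain for the joint state $\hat\varrho$
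\begin{equation}
\frac{d\hat\varrho}{dt}=-i[\hat H_F,\hat\varrho]+\frac\Gamma4\sum_{s,s'}\mathcal L_{\hat\sigma^-\hat E_{ss'}}[\hat\varrho]+\mathcal L_m[\hat\varrho].
\label{joint}
\end{equation}
We have omitted a spin dephasing of rate $\gth\lambda^2/\omega^2\ll\Gamma$ that comes from transforming $\mathcal L_m$. For a weakly excited spin, $\hat U$ shifts the laboratory quadratures only by a constant.

The spin is eliminated in the usual way~\cite{Reiter}. Let $\hat\rho=\hat\varrho_{\downarrow\downarrow}$. To lowest order in $J/\Gamma$, the stationary fast blocks are $\hat\varrho_{\uparrow\downarrow}=-i(J/\Gamma)\hat A\hat\rho$ and $\hat\varrho_{\uparrow\uparrow}=(J/\Gamma)^2\hat A\hat\rho\hat A^\dagger$. Inserting them into
\begin{equation}
\frac{d\hat\rho}{dt}=-\frac{iJ}2\big(\hat A^\dagger\hat\varrho_{\uparrow\downarrow}-\hat\varrho_{\downarrow\uparrow}\hat A\big)+\frac\Gamma4\sum_{s,s'}\hat E_{ss'}\hat\varrho_{\uparrow\uparrow}\hat E_{ss'}^\dagger+\mathcal L_m[\hat\rho]
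\end{equation}
gives Eq.~\eqref{ME}. Since $\|\hat A\|\le1$, the condition $J\ll\Gamma$ keeps the spin weakly excited at every amplitude.

\section{SEPARATION OF THE QUADRATURES}
\label{app:sep}

The Baker-Campbell-Hausdorff formula gives
\begin{equation}
e^{iq(s\hat X+s'\hat P)}=e^{iqs'\hat P}e^{iqs\hat X}e^{-iss'q^2/4}=e^{iqs\hat X}e^{iqs'\hat P}e^{iss'q^2/4}.
\end{equation}
Summing over $s$ in the first form, or over $s'$ in the second, we find $\hat A=\sum_{\ell=\pm1}\hat T_\ell\,a_\ell(\hat Y)$ with
\begin{align}
Y=X:&\quad \hat T_\ell=e^{-i\ell q\hat P},& a_\ell&=\tfrac12\cos(qX+\alpha+\ell\chi_X),\\
Y=P:&\quad \hat T_\ell=e^{i\ell(q\hat X+\alpha)},& a_\ell&=\tfrac12\cos(qP-\ell\chi_P).
\end{align}
In both cases $\hat T_\ell^\dagger f(\hat Y)\hat T_\ell=f(\hat Y+\ell q/2)$, and the recoil acts as
\begin{equation}
\bar f(\hat Y)\equiv\frac14\sum_{s,s'}\hat E_{ss'}^\dagger f(\hat Y)\hat E_{ss'}=\frac12\big[f(\hat Y+q/2)+f(\hat Y-q/2)\big].
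\label{recoil}
\end{equation}
The spin part of the Heisenberg generator is $R$ times
\begin{equation}
\hat A^\dagger\bar f\hat A-\tfrac12\{\hat A^\dagger\hat A,f\}
=\sum_{\ell,\ell'}a_{\ell'}\hat T_{\ell'}^\dagger\Big[\bar f(\hat Y)-\tfrac12f(\hat Y-\ell q/2)-\tfrac12f(\hat Y-\ell'q/2)\Big]\hat T_\ell a_\ell .
\end{equation}
For $\ell'=-\ell$ the bracket vanishes by Eq.~\eqref{recoil}. For $\ell'=\ell$ the term equals $\frac12a_\ell^2[f(\hat Y+\ell q)-f(\hat Y)]$. Hence $W_\ell^Y=Ra_\ell^2/2$. The thermal bath acts on functions of $\hat Y$ as the Ornstein-Uhlenbeck generator in the second line of Eq.~\eqref{gen}. The spin part is a bounded perturbation, so its Dyson series converges and preserves functions of $\hat Y$ term by term. This proves Result~1.

For continuous relaxation, the kick $\pm q/2$ in Eq.~\eqref{recoil} becomes $(q/\sqrt2)\cos\theta$ with uniform $\theta$. Both kicks have first three moments $0$, $q^2/4$, and $0$, so $\bar f$ is unchanged for polynomials of degree at most three.

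\section{STEADY STATE IN THE LARGE-AMPLITUDE LIMIT}
\label{app:ss}

Set $\delta=q^2$, $u=qY$, and $w_\pm=\delta W_\pm^Y$. Equation~\eqref{gen} becomes
\begin{equation}
\mathcal Kf=\frac1\delta\sum_\pm w_\pm(u)[f(u\pm\delta)-f(u)]-\frac\gamma2uf'+\frac{\delta\gth}8f'' .
\end{equation}
Uniformly in $u$, $w_\pm=w_\pm^0+\mathcal O(\delta)$, where $w^0_\pm$ is obtained by setting $\chi_X=\chi_P=\chi$. These functions are $\pi$-periodic and obey $w^0_\pm(-u)=w^0_\mp(u)$ and $w_+^0-w_-^0=v_0\equiv\mu(\kappa/4)\sin2u$.

The process can be written as $u_t=e^{-\gamma t/2}u_0+Z_t$. Here $Z_t$ is a Gaussian term plus exponentially damped jumps of fixed size and bounded rate, so its exponential moments are bounded uniformly in $t$. Two facts follow. First, a finite initial energy stays bounded, so time averages of $\hat\rho$ have limit points and steady states exist. Second, every stationary law has all exponential moments, so $\av{\mathcal Kf}=0$ whenever $f$, $f'$, and $f''$ grow at most exponentially. By Result~1, the quadrature distributions of a steady state are such laws.

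Assume $\kappa\ne\gamma$. Let $\bar u=u_*$ if $\mu=+1$ and $\kappa>\gamma$, and $\bar u=0$ otherwise. With $y=|u|-\bar u$, we first prove that for small $\delta$
\begin{equation}
\big\langle\exp[c\min(y^2,|y|)/\delta]\big\rangle\le C .
\label{conc}
\end{equation}
This excludes the outer locking points and, above threshold, the unstable origin. The proof uses an exponential test function, as in large-deviation theory~\cite{FW}.

\subsection*{Construction of the exponent}

Define
\begin{equation}
h(u,\xi)=w_+^0(u)\int_0^1e^{s\xi}ds-w_-^0(u)\int_0^1e^{-s\xi}ds+\frac{\gth}8\xi .
\end{equation}
It obeys $h(u,0)=v_0(u)$, $h(-u,-\xi)=-h(u,\xi)$, and $\partial_\xi h\ge\gth/8$. We choose a smooth odd function $z(u)$, bounded with bounded derivatives, as follows. For $\mu=-1$, take $z=(\gamma/4)\tanh u$. For $\mu=+1$, take $z=v_0/2+\gamma u/4$ on $[0,\pi/2]$, and continue it with $\gamma\pi/16\le z\le3\gamma\pi/16$ for $u>\pi/2$. In both cases $z>0$ for $u>0$.

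Let $m(u)=\gamma u/2-z(u)$. For $\mu=+1$ one has $m=-v/2$ on $[0,\pi/2]$. In all cases the only zeros of $m$ are $0$ and $\pm\bar u$, they are simple, and $m$ grows linearly at infinity. If $\bar u>0$, then $m'(0)<0$.

Let $\xi(u)$ be the unique solution of $h(u,\xi)=z(u)$. It is odd and smooth, and both $\xi$ and $\xi'$ are bounded. We claim that $\Sigma(u)=\int_{\bar u}^{|u|}\xi$ satisfies
\begin{equation}
c\min(y^2,|y|)\le\Sigma(u)\le Cy^2 .
\label{Sigma}
\end{equation}
The function $\xi$ has the sign of $z-v_0$. On $(0,\pi/2]$ this is the sign of $u-\bar u$, and the zero at $\bar u$ is simple. This gives the lower bound for $|u|\le\pi/2$. The upper bound follows from $\xi(\bar u)=0$ and the bound on $\xi'$.

For $u>\pi/2$, compare $\xi$ with the solution $\xi_0$ of $h(u,\xi_0)=0$. The latter is odd and $\pi$-periodic, so it has zero mean, and it has the sign of $-v_0$. Therefore $\int_{u_1}^u\xi_0\ge0$ for all $u$, where $u_1=0$ for $\mu=-1$ and $u_1=\pi/2$ for $\mu=+1$. Since $\partial_\xi h$ is bounded for bounded $\xi$, we have $\xi-\xi_0\ge cz$ for $u>0$. Thus $\Sigma(u)\ge\Sigma(u_1)+c\int_{u_1}^uz$. The right side is positive at $\pi/2$ and grows linearly beyond it, which completes Eq.~\eqref{Sigma}.

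\subsection*{Concentration at the innermost locking points}

Take $f$ with $f'=m\,e^{\Sigma/\delta}$. Writing each finite difference as an integral of $f'$ and expanding gives, uniformly in $u$,
\begin{equation}
\frac{f(u\pm\delta)-f(u)}\delta=\pm e^{\Sigma/\delta}\int_0^1\big[m\pm s\delta m'+\mathcal O(\delta^2)\big]e^{\pm s\xi}\,[1+\mathcal O(\delta)]\,ds .
\end{equation}
Together with $f''=(m'+m\xi/\delta)e^{\Sigma/\delta}$, this yields
\begin{align}
e^{-\Sigma/\delta}\mathcal Kf&=m\,[h(u,\xi)-\gamma u/2]+\delta m'\partial_\xi h+\mathcal O(\delta|m|+\delta^2)\nonumber\\
&\le-\tfrac12m^2+\delta m'\partial_\xi h+C\delta^2 ,
\label{lyap}
\end{align}
where we used $h(u,\xi)-\gamma u/2=-m$.

If $\bar u>0$, the right side of Eq.~\eqref{lyap} is at most $-c\delta$ in a fixed neighborhood of the origin, because $m'(0)<0$. Everywhere else $|m|\ge c|y|$, so the same bound holds when $|y|\ge M\sqrt\delta$ for a large constant $M$. On the remaining set $|y|<M\sqrt\delta$, the right side is at most $C\delta$, and $e^{\Sigma/\delta}$ is bounded by Eq.~\eqref{Sigma}. Hence
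\begin{equation}
0=\av{\mathcal Kf}\le-c\delta\,\av{e^{\Sigma/\delta}}+C\delta ,
\end{equation}
which proves Eq.~\eqref{conc}. In particular, $\av{|y|^p}=\mathcal O(q^p)$ for every $p>0$, and any set on which $|y|$ exceeds a fixed positive number has probability at most $Ce^{-c/q^2}$.

\subsection*{Variance, occupation, and coherence}

\textit{Variance---} Let $D(u)=w_+^0+w_-^0+\gth/4$. If $\bar u=0$, then
\begin{equation}
\mathcal Ku^2=2v'(0)u^2+\delta D(0)+\mathcal O(u^4+\delta u^2+\delta^2).
\end{equation}
Averaging gives $\av{\hat Y^2}=D(0)/|2v'(0)|+\mathcal O(q^2)$. Likewise, $\av{\mathcal Ku}=0$ gives $\av{\hat Y}=\mathcal O(q^2)$. If $\bar u>0$, take a smooth even $f$ equal to $y^2$ for $|u|\ge\bar u/2$. Outside a central interval, on which $\mathcal Kf$ is bounded and the probability is exponentially small,
\begin{equation}
\mathcal Kf=2v'(\bar u)y^2+\delta D(\bar u)+\mathcal O(|y|^3+\delta|y|+\delta^2).
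\end{equation}
Hence $\av{y^2}/q^2=D(\bar u)/|2v'(\bar u)|+\mathcal O(q)$. For the $X$ quadrature,
\begin{equation}
4D=K[1+\cos2\chi\cos2(u+\alpha)]+\gth,\qquad -2v'=\gamma-\mu\kappa\cos2u .
\end{equation}
With $K(1+\cos2\chi)=\kappa\cot\chi$, these give Eqs.~\eqref{V} and \eqref{V4}.

\textit{Occupation---} We use $\hat b^\dagger\hat b=\hat X^2+\hat P^2-1/2$. Below threshold both second moments are $\mathcal O(1)$. Above threshold, $N_\alpha$ of the two quadratures have $\bar u=u_*$. The triangle inequality for the norm $\|\hat O\|_\rho=\av{\hat O^\dagger\hat O}^{1/2}$ gives $\|q^2\hat b^\dagger\hat b-N_\alpha u_*^2\|_\rho=\mathcal O(q)$. Equations~\eqref{n} and \eqref{g2} follow.

\textit{Coherence---} Let $\Phi_t$ denote the Heisenberg evolution. The quantum regression formula reads $\av{\hat b^\dagger(t)\hat b(0)}=\av{\Phi_t(\hat b^\dagger)\hat b}$. By Result~1, $\Phi_t(\hat Y)$ is the conditional mean of the classical process. The Cauchy-Schwarz and Jensen inequalities then give
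\begin{equation}
|1-g^{(1)}(t)|\le\frac{\sum_Y\|\Phi_t(\hat Y)-\hat Y\|_\rho}{\av{\hat b^\dagger\hat b}^{1/2}}\le C\sum_Y\big[\mathbb E(u_t-u_0)^2\big]^{1/2},
\end{equation}
where $\mathbb E$ refers to the stationary process. A quadrature with $\bar u=0$ contributes $\mathcal O(q)$. Otherwise, choose a smooth $\psi$ with $|\psi|\le1$ and $\psi=\mathrm{sgn}\,u$ for $|u|\ge u_*/2$. Then $|u-u_*\psi(u)|\le3|y|$, whose root mean square is $\mathcal O(q)$. The function $\mathcal K\psi$ is bounded and supported in $|u|\le u_*/2+\delta$. Using $\Phi_t\psi-\psi=\int_0^t\Phi_s\mathcal K\psi\,ds$ and stationarity,
\begin{equation}
\mathbb E[\psi(u_t)-\psi(u_0)]^2=2\av{\psi\,(\psi-\Phi_t\psi)}\le2t\av{|\mathcal K\psi|}\le C\gamma t\,e^{-c/q^2}.
\end{equation}
This gives Eq.~\eqref{g1} and completes the proof of Result~2.

\section{BOUND FOR ARBITRARY SPIN CONTROL}
\label{app:bound}

We use the Bures distance, $d(\varrho,\varrho')^2=2-2\|\sqrt\varrho\sqrt{\varrho'}\|_1$. It is a unitarily invariant metric that contracts under quantum channels, and its square is subadditive on product states. It also obeys $d(\varrho,e^{-iG}\varrho e^{iG})\le\|G\|$, since it is the smallest distance between purifications.

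Work in the frame rotating at $\omega$, and call the quadrature of interest $\hat X$. Let $\hat D_s=e^{-2is\hat P}$ shift it by $s$, and write $\varrho_s=\hat D_s\varrho\hat D_s^\dagger$ for the joint state of MO and controller. We say that $\varrho$ has property $\mathcal P(\eta)$ if
\begin{equation}
\eta\,d(\varrho,\varrho_s)^2\le s^2\quad\text{for all }s .
\end{equation}
Every state has $\mathcal P(0)$. We split a time step $\tau$ into three operations and follow $\eta$ through each.

\textit{Controller---} A channel acting on the controller commutes with $\hat D_s$ and contracts $d$. It preserves $\mathcal P(\eta)$.

\textit{Coupling---} The interaction acts as $\hat V=\exp(2i\tau\hat F\hat X_\theta)$ for some $\theta$, and $\hat D_s\hat V=\hat Ve^{-2i\tau s\hat F\cos\theta}\hat D_s$. By the triangle inequality, $d(\varrho,\varrho_s)$ grows by at most $2\Lambda\tau|s|$. Hence $\eta\to\eta/(1+2\Lambda\tau\sqrt\eta)^2$.

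\textit{Thermal bath---} This step is a Stam inequality, obtained by the data-processing argument of Refs.~\cite{Zamir,Koenig}; see Refs.~\cite{Latune,Grochowski} for related bounds in displacement sensing. The channel $e^{\tau\mathcal L_m}$ mixes the MO with a thermal mode on a beam splitter of transmissivity $T=e^{-\gamma\tau}$. Input shifts $s_1$ and $s_2$ produce the output shift $s=\sqrt Ts_1+\sqrt{1-T}s_2$. A thermal state and its shift by $s_2$ have root fidelity $\exp[-s_2^2/(4\bar n_m+2)]$~\cite{Scutaru}. The output therefore satisfies
\begin{equation}
d^2\le\min_{s_1,s_2}\Big[\frac{s_1^2}\eta+\frac{s_2^2}{2\bar n_m+1}\Big]=\frac{s^2}{T\eta+(1-T)(2\bar n_m+1)},
\end{equation}
where the minimum is at fixed $s$, and $s_1=0$ if $\eta=0$. Hence $\eta\to T\eta+(1-T)(2\bar n_m+1)$.

As $\tau\to0$, the Trotter product converges in trace norm to the true state, and $d$ is continuous in that norm. The state at time $t$ thus has property $\mathcal P(\eta(t))$, where
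\begin{equation}
\dot\eta=\gamma(2\bar n_m+1-\eta)-4\Lambda\eta^{3/2},\qquad\eta(0)=0 .
\end{equation}
The solution is the same for all quadratures and increases to $\mathcal V_*$. The quantum Fisher information, $\lim_{s\to0}4d^2/s^2$, is at most $4/\eta$.

Finally, let $p$ and $p_s$ be the distributions of $\hat X$ in $\varrho$ and $\varrho_s$. Contractivity gives $\int(\sqrt{p_s}-\sqrt p)^2dx\le s^2/\eta$. If the variance is finite, the Cauchy-Schwarz inequality yields
\begin{equation}
s^2=\Big[\int(x-\av{\hat X})(p_s-p)\,dx\Big]^2\le\big[4\av{(\Delta\hat X)^2}+2s^2\big]\frac{s^2}\eta .
\end{equation}
Letting $s\to0$ gives $4\av{(\Delta\hat X)^2}\ge\eta(t)$, which proves Result~3.

\section{PARAMETER ESTIMATES}
\label{app:par}

This appendix gives order-of-magnitude checks for Table~\ref{tab}. They are not rigorous error bounds.

\textit{Spin saturation---} The example has $J=5\Gamma$, so the uniform condition $J\ll\Gamma$ fails. For $\alpha=0$, however, the motion stays near $X=0$, where $|A|\le\cos\chi$. In the locked state, Eq.~\eqref{cool} gives an excited population $R\av{\hat A^\dagger\hat A}/\Gamma\approx\gth/(2\Gamma\sin2\chi)$. This is $0.5\%$, $0.8\%$, and $2\%$ for the three rows, and $5\%$ at $\bar n_m=33$. During start-up, the Bloch equations of Eq.~\eqref{joint} reduce the mean-field gain on this axis by at most a factor $1+2J^2\cos^2\chi/\Gamma^2$. The gain at the origin still exceeds $10\gamma$ in all four cases. The same $\mathcal C$ is reached under uniformly weak driving, $J=\Gamma/5$, if $\omega/\gamma\approx3\times10^7$.

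\textit{Finite coupling---} Keeping the quadratic term of $D(u)$ changes the variance by a relative amount of order $q^2\tan\chi/4$, at most $6\%$ here. The table refers to the state locked at $X\simeq0$. Result~2 excludes the outer locking points only as $q\to0$, and at finite $q$ a small weight on them would raise the unconditional variance.

\textit{Off-resonant harmonics---} The harmonics dropped in the time average scatter at rates reduced by $(\Gamma/2\omega)^2$, whereas the resonant noise in $X$ is proportional to $\cos^2\chi$. Their relative weight is thus of order $(\Gamma\tan\chi/2\omega)^2$, at most $4\%$ here.

\textit{Pulses---} At the frequency $\omega/2\pi=350$~MHz of Ref.~\cite{Molinares}, the pulses are $0.7$~ns apart. This is demanding for the microwave drive, and continuous optical pumping is the more realistic form of relaxation. A mode of lower frequency with the same dimensionless parameters eases both requirements.

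\twocolumngrid

\end{document}
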